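\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hypertexnames=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\diver}{\operatorname{div}}
\numberwithin{equation}{section}

\begin{document}
\title{A Short Proof of Norm Inflation for Inviscid and Fully Dissipative
Boussinesq Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the norm inflation theorems of Chen and Xie for the
two-dimensional Boussinesq system in $\dot B^\beta_{p,q}(\R^2)$, $\beta\neq0$.
The range is $-2<\beta-\frac2p<1$ without dissipation and
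$-2<\beta-\frac2p<-1$ with dissipation. A dilation that preserves the Besov
norm makes the buoyancy and the dissipation small, so it suffices to perturb
one fixed solution on one fixed time interval. This solution is a scalar
stirred by a steady vortex. Its norm inflation follows, for both signs of
$\beta$, from a single integration by parts, and its stability follows from an
$H^4$ energy estimate and Duhamel's formula. The velocity remains small, and
the proof also covers $p=1$ and partial dissipation.
\end{abstract}

\section{Introduction}

We study the Cauchy problem for the Boussinesq system in the plane,
\begin{equation}\label{B}
\begin{cases}
\partial_tu-\mu\Delta u+u\cdot\nabla u+\nabla\Pi=\rho e_2,\\
\partial_t\rho-\nu\Delta\rho+u\cdot\nabla\rho=0,\\
\diver u=0,\qquad (u,\rho)|_{t=0}=(u_0,\rho_0).
\end{cases}
\end{equation}
The unknowns are the velocity $u$, the density $\rho$ and the pressure $\Pi$.
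The coefficients $\mu,\nu$ are nonnegative, and $e_2=(0,1)$. Chen and Xie
\cite{CX} proved that \eqref{B} exhibits norm inflation in supercritical Besov
spaces, both for $\mu=\nu=0$ and for $\mu=\nu=1$. Our aim is to give a simpler
proof of their two theorems. We recall the background and the statement for
each case in turn.

\medskip
\textbf{The inviscid case.}
Smooth solutions exist locally in time by the work of Chae and Nam \cite{CN}.
At the Lipschitz threshold, Elgindi and Masmoudi \cite{EM} obtained mild
ill-posedness, and Bianchini, Hientzsch and Iandoli \cite{BHI} obtained strong
ill-posedness. Below that threshold, C\'ordoba, Mart\'inez-Zoroa and
O\.za\'nski \cite{CMO} proved loss of Sobolev regularity for the
two-dimensional Euler equations, and Luo \cite{Luo1} proved norm inflation in
three dimensions. Building on Luo's construction, Li and Yu \cite{LY} proved
norm inflation for \eqref{B} in $B^\beta_{p,q}$ with $1<p<\infty$ and
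$0<\beta<1+\frac2p$. The theorem of Chen and Xie is set in homogeneous spaces
and also allows $\beta<0$ and $p=\infty$. We prove it in the following form.

\begin{theorem}[The inviscid system]\label{thm1}
Let $\mu=\nu=0$, $1\le p\le\infty$, $\beta\neq0$ and
$-2<\beta-\frac2p<1$. Given $\varepsilon>0$, there are a time
$t^*\in(0,\varepsilon)$ and a smooth solution $(u,\rho)$ of \eqref{B} on
$[0,t^*]$, with $u_0,\rho_0\in C_c^\infty(\R^2)$, such that
\begin{equation}\label{goal}
\|u_0\|_{\dot B^\beta_{p,1}}+\|\rho_0\|_{\dot B^\beta_{p,1}}<\varepsilon,
\qquad
\|\rho(t^*)\|_{\dot B^\beta_{p,\infty}}>\frac1\varepsilon,
\qquad
\sup_{0\le t\le t^*}\|u(t)\|_{\dot B^\beta_{p,1}}<\varepsilon .
\end{equation}
\end{theorem}

\textbf{The fully dissipative case.}
Here the threshold $\beta-\frac2p=-1$ comes from the Navier--Stokes scaling.
Norm inflation in the critical space $\dot B^{-1}_{\infty,\infty}$ is due to
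Bourgain and Pavlovi\'c \cite{BP} for the Navier--Stokes equations and to Li
and Wang \cite{LW} for the Boussinesq system on $\mathbb T^3$. Luo
\cite{Luo2} treated the three-dimensional Navier--Stokes equations in
supercritical Besov spaces, using mixing for positive regularity and unmixing
for negative regularity. The second theorem of \cite{CX} is the case
$\mu=\nu=1$, $p>1$ of the next statement.

\begin{theorem}[The dissipative system]\label{thm2}
Let $\mu,\nu\ge0$, $1\le p\le\infty$, $\beta\neq0$ and
$-2<\beta-\frac2p<-1$. Given $\varepsilon>0$, there are a time
$t^*\in(0,\varepsilon)$ and a smooth solution $(u,\rho)$ of \eqref{B} on
$[0,t^*]$, with $u_0,\rho_0\in C_c^\infty(\R^2)$, that satisfies \eqref{goal}.
\end{theorem}

Besov norms decrease as the third index increases. Hence both theorems yield
norm inflation in $\dot B^\beta_{p,q}\times\dot B^\beta_{p,r}$ for all
$q,r\in[1,\infty]$.

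\begin{remark}
The conclusion \eqref{goal} fails for $\beta=0$ and small $\varepsilon$,
because
$\|\rho(t)\|_{\dot B^0_{p,\infty}}\lesssim\|\rho(t)\|_{L^p}
\le\|\rho_0\|_{L^p}\le\|\rho_0\|_{\dot B^0_{p,1}}$.
\end{remark}

\textbf{Idea of the proof.}
Put $\sigma=\beta-\frac2p$. The substitution
$(u,\rho)(t,x)=\lambda^{-\sigma}(U,R)(\lambda^{1-\sigma}t,\lambda x)$
preserves the norms in \eqref{goal}. It multiplies the buoyancy by
$\lambda^{\sigma-1}$ and the dissipation by $\lambda^{\sigma+1}$. In the
ranges of the two theorems, the formal limit $\lambda\to\infty$ is therefore
the Euler system with a passive scalar. We first choose a solution of this
limit system whose norm inflates at some time $T$, possibly very large. Only
then do we let $\lambda\to\infty$. All constants may depend on the chosen
solution and on $T$, so we need neither a rate of growth nor a bound on the
Gronwall factor.

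The limit solution is a scalar mixed by a radial vortex. Its $L^p$ norm is
constant, while each of its dyadic blocks tends to zero. Consequently its
positive norms tend to infinity and its negative norms tend to zero. For
$\beta>0$ we start from the unmixed state, and for $\beta<0$ we end there.

Several of these ideas come from earlier work. The vortex with a transported
scalar is the mechanism of \cite{Luo1,LY,CX}, and unmixing is taken from
\cite{Luo2,CX}. That mixing forces positive norms to grow is familiar from
transport theory; see \cite{ACM}. Rescaling to a small-parameter problem with
fixed data is the method of Christ, Colliander and Tao \cite{CCT}. For
Navier--Stokes equations it was recently used by Feng, Wang and Wu
\cite[Section 4]{FWW}, to transfer Luo's Euler theorem in $H^s$, and by Chen
and Xie \cite{CX2} in $L^p$. Our energy estimate is the classical one for the
inviscid limit \cite{Kato}. Danchin \cite{Dan} showed earlier that the inviscid
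lifespan tends to infinity as the density tends to zero.

What we add is this reduction for the Boussinesq system, together with two
short arguments that handle all the Besov indices. Lemma \ref{mix} replaces the
higher derivative expansions, duality and interpolation of \cite{CX}.
Proposition \ref{stab} replaces the two $\lambda$-dependent stability
arguments there, with their induction on derivatives and their $L^q$ pressure
estimates. We use neither the Biot--Savart law nor moment conditions, and we
quote only Bernstein's inequalities and local existence. The proof in \cite{CX}
also gives an explicit growth rate in terms of $\lambda$. That rate is not part
of the theorems, and we do not track it.

Section \ref{sec2} fixes the tools and the profiles. Section \ref{sec3}
constructs the approximate solution, proves its stability and deduces Theorem
\ref{thm1}. Section \ref{sec4} deduces Theorem \ref{thm2} from the same
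estimates.

\section{Preliminaries}\label{sec2}

From now on $1\le p\le\infty$ and $\beta\neq0$ are fixed, and
\[
\sigma=\beta-\frac2p\in(-2,1),\qquad
X=\dot B^\beta_{p,1}(\R^2),\qquad Y=\dot B^\beta_{p,\infty}(\R^2).
\]

\subsection{Auxiliary Analysis Tools}

Let $\chi$ be a smooth radial function, equal to $1$ on $B(0,3/4)$ and
supported in $B(0,4/3)$. Put $\dot S_j=\chi(2^{-j}D)$ and
$\dot\Delta_j=\dot S_{j+1}-\dot S_j$. These operators are convolutions with
Schwartz functions, and they are bounded on $L^p$ uniformly in $j$. The norms
of $X$ and $Y$ are
\[
\|\phi\|_X=\sum_{j\in\mathbb Z}2^{j\beta}\|\dot\Delta_j\phi\|_{L^p},
\qquad
\|\phi\|_Y=\sup_{j\in\mathbb Z}2^{j\beta}\|\dot\Delta_j\phi\|_{L^p}
\le\|\phi\|_X .
\]
Shifting the index $j$ shows that, when $\lambda$ is a power of $2$,
\begin{equation}\label{dil}
\text{the map }\phi\mapsto\lambda^{-\sigma}\phi(\lambda\,\cdot)
\text{ preserves the norms of $X$ and $Y$.}
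\end{equation}
Let $\PP$ be the Leray projector. We use the following standard Bernstein and
multiplier inequalities \cite[Lemmas 2.1 and 2.2]{BCD}:
\begin{equation}\label{bern}
\begin{gathered}
\|\dot\Delta_j\phi\|_{L^p}\lesssim2^{j(2-\frac2p)}\|\dot\Delta_j\phi\|_{L^1},
\qquad
\|\dot\Delta_j\phi\|_{L^1}\lesssim2^{-3j}\|\nabla^3\phi\|_{L^1},\\
\|\dot\Delta_j\PP\phi\|_{L^p}\lesssim\|\dot\Delta_j\phi\|_{L^p}.
\end{gathered}
\end{equation}

\begin{lemma}\label{emb}
We have $\|\phi\|_X\lesssim\|\phi\|_{W^{3,1}}$ and, for vector fields,
$\|\PP\phi\|_X\lesssim\|\phi\|_{W^{3,1}}$.
\end{lemma}

\begin{proof}
By \eqref{bern}, both left-hand sides are at most a constant times
\[
\|\phi\|_{W^{3,1}}\sum_{j\in\mathbb Z}2^{j(\sigma+2)}\min\{1,2^{-3j}\}.
\]
The series converges because $0<\sigma+2<3$.
\end{proof}

We also use the classical local theory. For $\mu=\nu=0$ it is contained in
\cite{CN}. Dissipation only adds terms of favorable sign to the energy method;
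see \cite[Chapter 3]{MB} and \cite{Chae}.

\begin{prop}[Local existence]\label{lwp}
Let $\mu,\nu\ge0$ and $u_0,\rho_0\in C_c^\infty(\R^2)$ with $\diver u_0=0$.
Then \eqref{B} has a unique maximal solution $(u,\rho)$ belonging to
$C^1([0,T_{\max});H^m)$ for every $m$. If $T_{\max}<\infty$, then
$\|(u,\rho)(t)\|_{H^4}$ is unbounded on $[0,T_{\max})$.
\end{prop}

\subsection{Construction of the Profiles}

Let $(r,\theta)$ be polar coordinates, $e_r=x/r$ and $x^\perp=(-x_2,x_1)$.
Choose $g\in C_c^\infty((1,2))$ with $g\not\equiv0$, and
$\Omega\in C_c^\infty((0,\infty))$ with $\Omega(r)=r$ on $[1,2]$. Define
\[
v=\Omega(r)\,x^\perp,\qquad f_s=g(r)\cos(\theta-sr),\quad s\in\R .
\]
Both belong to $C_c^\infty(\R^2)$. We have $\diver v=0$ and
$v\cdot\nabla=\Omega(r)\partial_\theta$. Moreover
$v\cdot\nabla v=-\Omega(r)^2x$ is the gradient of the smooth, compactly
supported function $\int_r^\infty\tau\,\Omega(\tau)^2\,d\tau$. Thus
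\begin{equation}\label{prof}
\PP(v\cdot\nabla v)=0,\qquad \partial_sf_s+v\cdot\nabla f_s=0 .
\end{equation}
On each circle centered at the origin, $f_s$ is a rotation of $f_0$. Hence
\begin{equation}\label{cons}
\|f_s\|_{L^q}=\|f_0\|_{L^q}>0,\qquad 1\le q\le\infty .
\end{equation}

\section{The Inviscid Case}\label{sec3}

We keep $\mu,\nu\ge0$ arbitrary in the estimates of this section, so that they
also apply in Section \ref{sec4}.

\subsection{The Approximate Solution}

\begin{lemma}[Mixing]\label{mix}
As $|s|\to\infty$, we have $\|f_s\|_Y\to\infty$ if $\beta>0$, and
$\|f_s\|_X\to0$ if $\beta<0$.
\end{lemma}

\begin{proof}
Since $\diver(he_r)=\partial_rh+h/r$ for any scalar $h$,
\[
s f_s=\Big(g'+\frac gr\Big)\sin(\theta-sr)
-\diver\big(g\sin(\theta-sr)\,e_r\big).
\]
Convolve this identity with a Schwartz function $K$ and move the divergence
onto $K$. Young's inequality gives
\begin{equation}\label{weak}
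\|K*f_s\|_{L^p}\lesssim|s|^{-1}\|K\|_{W^{1,1}}\longrightarrow0 .
\end{equation}

Let $\beta>0$. For each $J$, the decomposition
$f_s=\dot S_Jf_s+\sum_{j\ge J}\dot\Delta_jf_s$ and \eqref{cons} yield
\[
\|f_0\|_{L^p}\le\|\dot S_Jf_s\|_{L^p}
+\frac{2^{-J\beta}}{1-2^{-\beta}}\,\|f_s\|_Y .
\]
By \eqref{weak},
$\liminf_{|s|\to\infty}\|f_s\|_Y\ge(1-2^{-\beta})2^{J\beta}\|f_0\|_{L^p}$.
Now let $J\to\infty$.

Let $\beta<0$. By \eqref{bern} and \eqref{cons},
\[
2^{j\beta}\|\dot\Delta_jf_s\|_{L^p}
\lesssim\min\{2^{j\beta},2^{j(\sigma+2)}\}
\]
uniformly in $s$. The right-hand side is summable over $\mathbb Z$ because
$\beta<0<\sigma+2$. For each $j$ the left-hand side tends to zero by
\eqref{weak}. Dominated convergence gives $\|f_s\|_X\to0$.
\end{proof}

\begin{coro}[Norm inflation of the approximate solution]\label{app}
For every $\varepsilon>0$ there are $T>0$, a time-independent divergence-free
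field $\bar U\in C_c^\infty(\R^2)$ and a function
$\bar R\in C_c^\infty([0,T]\times\R^2)$ such that
\begin{gather}
\PP(\bar U\cdot\nabla\bar U)=0,\qquad
\partial_t\bar R+\bar U\cdot\nabla\bar R=0,\label{limit}\\
\|\bar U\|_X+\|\bar R(0)\|_X<\varepsilon,\qquad
\|\bar R(T)\|_Y>\varepsilon^{-1}.\label{infl}
\end{gather}
\end{coro}

\begin{proof}
The $X$ and $Y$ norms of $v$ and $f_s$ are positive, and they are finite by
Lemma \ref{emb}. By Lemma \ref{mix} there are $s_0<s_1$ with
\[
\|f_{s_1}\|_Y>2\varepsilon^{-2}\|f_{s_0}\|_X .
\]
Indeed, take $s_0=0$ and $s_1$ large if $\beta>0$, and take $s_1=0$ and $-s_0$
large if $\beta<0$. Set
\[
a=\frac{\varepsilon}{4\|v\|_X},\qquad \bar U=av,\qquad
\bar R(t)=\frac{\varepsilon}{2\|f_{s_0}\|_X}\,f_{s_0+at},\qquad
T=\frac{s_1-s_0}{a}.
\]
Then \eqref{infl} holds, and \eqref{limit} follows from \eqref{prof}.
\end{proof}

\subsection{Stability of Approximation}

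Fix $T,\bar U,\bar R$ as in Corollary \ref{app}. For $\kappa>0$ and
$\tilde\mu,\tilde\nu\ge0$, consider
\begin{equation}\label{res}
\begin{cases}
\partial_tU-\tilde\mu\Delta U+U\cdot\nabla U+\nabla P=\kappa Re_2,\\
\partial_tR-\tilde\nu\Delta R+U\cdot\nabla R=0,\\
\diver U=0,\qquad (U,R)|_{t=0}=(\bar U,\bar R(0)).
\end{cases}
\end{equation}
The pair $(U,\kappa R)$ solves \eqref{B} with coefficients
$\tilde\mu,\tilde\nu$, so Proposition \ref{lwp} applies to \eqref{res}.

\begin{prop}\label{stab}
There are $\delta_0,C>0$, depending only on $T,\bar U,\bar R,\beta,p$, with the
following property. If $\delta:=\kappa+\tilde\mu+\tilde\nu\le\delta_0$, then the
solution of \eqref{res} is smooth on $[0,T]$ and
\[
\sup_{0\le t\le T}\big(\|U(t)-\bar U\|_X+\|R(t)-\bar R(t)\|_X\big)\le C\delta .
\]
\end{prop}

\begin{proof}
Assume $\delta\le1$. All constants in this proof may depend on
$T,\bar U,\bar R,\beta,p$, but not on $\kappa,\tilde\mu,\tilde\nu$. By
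\eqref{limit}, the differences $\zeta=U-\bar U$ and $\xi=R-\bar R$ vanish at
$t=0$ and solve
\begin{equation}\label{err}
\partial_t\zeta-\tilde\mu\Delta\zeta=\PP(F-U\cdot\nabla\zeta),\qquad
\partial_t\xi-\tilde\nu\Delta\xi=G-U\cdot\nabla\xi,
\end{equation}
where
\[
F=-\zeta\cdot\nabla\bar U+\tilde\mu\Delta\bar U+\kappa(\bar R+\xi)e_2,
\qquad
G=-\zeta\cdot\nabla\bar R+\tilde\nu\Delta\bar R .
\]

\medskip
\noindent\textbf{Step 1. The $H^4$ estimate.}
Put
$E^2=\sum_{|\alpha|\le4}\big(\|\partial^\alpha\zeta\|_{L^2}^2
+\|\partial^\alpha\xi\|_{L^2}^2\big)$. Then
\[
\|U\|_{H^4}\lesssim1+E,\qquad \|F\|_{H^4}+\|G\|_{H^4}\lesssim E+\delta .
\]
For $|\alpha|\le4$ we also have
\begin{equation}\label{comm}
\|\partial^\alpha(U\cdot\nabla\phi)-U\cdot\nabla\partial^\alpha\phi\|_{L^2}
\lesssim\|U\|_{H^4}\|\phi\|_{H^4}.
\end{equation}
To see this, expand by the Leibniz rule. Each term is a product of a derivative
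of $U$ and a derivative of $\phi$, each of order at most $4$ and of total order
at most $5$. One of the two factors has order at most $2$, and we estimate it
in $L^\infty$ using $H^2\hookrightarrow L^\infty$.

Apply $\partial^\alpha$ to \eqref{err}, pair with
$(\partial^\alpha\zeta,\partial^\alpha\xi)$ in $L^2$, and sum over
$|\alpha|\le4$. The Laplacians have a favorable sign. The projector disappears
because $\diver\zeta=0$. The terms $U\cdot\nabla\partial^\alpha\zeta$ and
$U\cdot\nabla\partial^\alpha\xi$ contribute nothing because $\diver U=0$. With
\eqref{comm} we obtain
\[
\frac{d}{dt}E^2\lesssim(1+E)E^2+\delta E .
\]
As long as $t\le T$ and $E\le1$, the right-hand side is
$\lesssim E^2+\delta^2$, so Gronwall's inequality gives $E\le C_1\delta$.
Choose $\delta_0\le1$ with $C_1\delta_0\le\frac12$. By continuity, $E$ never
reaches $1$ on $[0,T]\cap[0,T_{\max})$. Proposition \ref{lwp} then gives
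$T_{\max}>T$, and $E\le C_1\delta$ on $[0,T]$.

\medskip
\noindent\textbf{Step 2. The Besov estimate.}
The Leibniz rule and the Cauchy--Schwarz inequality give
$\|\phi\psi\|_{W^{3,1}}\lesssim\|\phi\|_{H^3}\|\psi\|_{H^3}$. By Step 1, each
of the products
\[
U\cdot\nabla\zeta,\qquad U\cdot\nabla\xi,\qquad
\zeta\cdot\nabla\bar U,\qquad \zeta\cdot\nabla\bar R
\]
is therefore $O(\delta)$ in $W^{3,1}$, uniformly on $[0,T]$. For $\tau\ge0$,
the operator $e^{\tau\Delta}$ is convolution with a probability measure, so it
is a contraction on $W^{3,1}$ and on $X$. Duhamel's formula for the second
equation in \eqref{err} yields
\[
\|\xi(t)\|_{W^{3,1}}\le\int_0^t\|G-U\cdot\nabla\xi\|_{W^{3,1}}\,d\tau
\lesssim\delta .
\]
It follows that $\|F\|_{W^{3,1}}\lesssim\delta$ and, by Lemma \ref{emb}, that
$\|\xi(t)\|_X\lesssim\delta$. Duhamel's formula for the first equation and
Lemma \ref{emb} now give
\[
\|\zeta(t)\|_X\le\int_0^t\|\PP(F-U\cdot\nabla\zeta)\|_X\,d\tau
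\lesssim\int_0^t\|F-U\cdot\nabla\zeta\|_{W^{3,1}}\,d\tau\lesssim\delta .
\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}\label{sec33}

\begin{proof}[Proof of Theorem \ref{thm1}]
Given $\varepsilon>0$, fix $T,\bar U,\bar R$ as in Corollary \ref{app}. Let
$\lambda$ be a large power of $2$, and take in \eqref{res}
\[
\kappa=\lambda^{\sigma-1},\qquad
\tilde\mu=\mu\lambda^{\sigma+1},\qquad
\tilde\nu=\nu\lambda^{\sigma+1}.
\]
Since $\sigma<1$ and $\mu=\nu=0$,
\begin{equation}\label{small}
\delta=\lambda^{\sigma-1}+(\mu+\nu)\lambda^{\sigma+1}\longrightarrow0
\qquad\text{as }\lambda\to\infty .
\end{equation}
The rest of the proof uses the values of $\mu,\nu$ only through \eqref{small}.

The inequalities \eqref{infl} are strict. By Proposition \ref{stab}, for all
large $\lambda$ the solution $(U,R)$ is smooth on $[0,T]$ and satisfies
\begin{equation}\label{UR}
\|U(0)\|_X+\|R(0)\|_X<\varepsilon,\qquad
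\|R(T)\|_Y>\varepsilon^{-1},\qquad
\sup_{0\le t\le T}\|U(t)\|_X<\varepsilon .
\end{equation}
Set $t^*=\lambda^{\sigma-1}T$, which is less than $\varepsilon$ for large
$\lambda$. For $0\le t\le t^*$ define
\[
(u,\rho)(t,x)=\lambda^{-\sigma}(U,R)(\lambda^{1-\sigma}t,\lambda x),\qquad
\Pi(t,x)=\lambda^{-2\sigma}P(\lambda^{1-\sigma}t,\lambda x).
\]
Substitute these functions into \eqref{B}. The time derivatives, the transport
terms and the pressure gradient carry the factor $\lambda^{1-2\sigma}$. The
Laplacians carry $\lambda^{2-\sigma}$, and the buoyancy carries
$\lambda^{-\sigma}$. After division by $\lambda^{1-2\sigma}$, the equations
become exactly \eqref{res}. Thus $(u,\rho)$ is a smooth solution of \eqref{B} on
$[0,t^*]$ with initial data in $C_c^\infty(\R^2)$. By \eqref{dil}, the
inequalities \eqref{UR} are precisely \eqref{goal}.
\end{proof}

\section{The Fully Dissipative Case}\label{sec4}

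\begin{proof}[Proof of Theorem \ref{thm2}]
Now $-2<\sigma<-1$. Both exponents in \eqref{small} are negative, so
\eqref{small} holds for any fixed $\mu,\nu\ge0$. The argument of Subsection
\ref{sec33} therefore applies without change and gives \eqref{goal}.
\end{proof}

\end{document}
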